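# Positivity for cluster algebras from surfaces by Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Musiker–Schiffler–Williams positivity theorem for all surfaces, seeds and coefficients. Up to a sign and an element of the coefficient group, every cluster variable is a $2\times2$ determinant. Expanding it by Cramer's rule proves positivity. The same expansion gives the perfect matching formulas for plain, singly notched and doubly notched arcs.

## 1. Introduction

**Theorem 1.** *Let $\mathcal A$ be a cluster algebra arising from a bordered surface with marked points, with coefficients in any semifield $\mathbb P$. Every cluster variable of $\mathcal A$ is a Laurent polynomial in any given cluster, with coefficients in $\mathbb{Z}_{\ge0}\mathbb P$.*

Punctures, closed surfaces and self-folded triangles are all allowed. For tropical $\mathbb P$ this is the main theorem of Musiker, Schiffler and Williams [MSW, Theorem 1.1].

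**Previous proofs.** The unpunctured case is due to Schiffler–Thomas [ST] and Schiffler [S]. The proof in [MSW] uses an induction on crossing numbers and tracks coefficients by laminations. It needs further arguments for singly notched arcs, doubly notched arcs and notched loops. The reformulations in [MW, Y, W, KY] are deduced from the formulas of [MSW].

The simplest independent proof for all surfaces that I know is by Pilaud, Reading and Schroll [PRS]. They prove an order ideal formula by induction, lifting exchange relations to auxiliary covers. For coefficients they use the opened surfaces and tropical lambda lengths of Fomin–Thurston [FT]. Positivity also follows from the much deeper general theorems of Lee–Schiffler [LS] and Gross–Hacking–Keel–Kontsevich [GHKK].

**What is new.** The statements are known; the contribution is the proof, which rests on two simplifications.

1. We compute cluster variables only up to factors in $\pm\mathbb P$, while computing the variables $\hat y_k$ exactly, as cross-ratios. The coefficients of the exchange relations then never have to be determined.
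2. One linear formula, (6) below, defines a vector for a notched end. It works for all coefficients and all triangulations, so the three kinds of tagged arcs become the same determinant.

The proof of Theorem 1 is complete by the end of Section 4. It quotes two elementary facts: flips induce matrix mutations, and the $\hat y_k$ obey the mutation rule (2). It does not use hyperbolic geometry, laminations, the Laurent phenomenon, the separation formula, or the bijection between cluster variables and tagged arcs. Section 5 recovers the three matching formulas of [MSW].

**Borrowed ideas.** Lambda lengths as determinants, and the reconstruction of a local system from cross-ratios, come from Penner [P] and Fock–Goncharov [FG]. Changing a tag corresponds to choosing the other eigenline of the monodromy; see [GMN] and [AB, §9]. The cross-ratio part of Proposition 3 is essentially in [FG] and [AB]. For trivial coefficients, (6) is the rescaling by the horocycle length found in [FT, GS]. The terms of our expansion are the complete $T$-paths of [S], indexed by order ideals as in [W, KY, PRS]. Everything we need from these sources is proved below.

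## 2. Conventions

**Seeds.** Let $\mathcal F$ be the ambient field. For a seed $(\mathbf x,\mathbf y,B)$ with $B$ skew-symmetric, put $\hat y_k=y_k\prod_i x_i^{b_{ik}}$. Mutation at $k$ gives

$$x_kx_k'=\frac{1+\hat y_k}{1\oplus y_k}\prod_i x_i^{[-b_{ik}]_+},\tag{1}$$

$$\hat y_k'=\hat y_k^{-1},\qquad \hat y_j'=\hat y_j\,\hat y_k^{[-b_{jk}]_+}(1+\hat y_k)^{b_{jk}}\quad(j\ne k).\tag{2}$$

Here (1) is the exchange relation, and (2) is the direct calculation [FZ, Proposition 3.9]. For scalars or vectors, write $a\doteq b$ if $a=\pm pb$ for some $p\in\mathbb P$. In particular, $1\oplus y_k\doteq1$.

**Triangulations.** Let $(S,M)$ be a surface as in [FST, MSW]. In particular, it is not a sphere with three punctures. A *triangulation* is an ideal triangulation with arcs labelled $1,\dots,n$. Its *edges* are its arcs and the boundary segments. A self-folded triangle has a *radius* $r$ enclosed by a *noose* $\ell$. Put $\pi(r)=\ell$, and $\pi(i)=i$ if $i$ is not a radius.

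The entry $b_{ij}$ of $B(T)$ is the number of non-self-folded triangles in which $\pi(i)$ follows $\pi(j)$ counterclockwise, minus the number in which it follows clockwise. A cluster algebra *arises from* $(S,M)$ if one of its exchange matrices is some $B(T)$.

An arc $k$ that is not a radius can be flipped, and the flip mutates $B(T)$ at $k$ [FST, Proposition 4.8]. Exchanging the labels of a radius and its noose does not change $B(T)$. Hence every exchange matrix of $\mathcal A$ has the form $B(T)$.

**The universal cover.** We work in the universal cover of $S\setminus M$. A *vertex* is a component of the preimage of a small deleted neighbourhood of $M$. Each triangulation lifts to a tiling with this vertex set, whose dual graph is a tree. A finite subtree gives an ordinary triangulated polygon with distinct vertices.

The triangles at a vertex $v$ form a fan. If $v$ lies over a puncture, this fan is infinite in both directions. The stabilizer of $v$ in the deck group is then generated by one full clockwise turn $g_v$.

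Lifted edges inherit the labels of their images. The *quadrilateral* $(a,b,c,d)$ of a lifted arc $ac$ is the union of its two triangles, with vertices listed counterclockwise.

**Edge weights.** Given a seed with matrix $B(T)$, set

$$\lambda_e=x_e,\qquad Y_e=\hat y_e,\qquad \eta_e=y_e$$

for each arc $e$, with the following exceptions in each self-folded triangle:

$$\lambda_\ell=x_\ell x_r,\qquad Y_r=\hat y_r/\hat y_\ell,\qquad \eta_r=y_r/y_\ell.$$

Set $\lambda_e=1$ on boundary segments. Then every quadrilateral satisfies

$$Y_{ac}=\eta_{ac}\,\frac{\lambda_{ab}\lambda_{cd}}{\lambda_{bc}\lambda_{ad}}.\tag{3}$$

If $ac$ is not a radius, this restates the definition of $B(T)$, since a self-folded triangle contributes $\lambda_r/\lambda_r$. If $ac$ is a radius $r$, the fraction is $1$ and columns $r$ and $\ell$ of $B(T)$ are equal.

**Determinants.** For $a,b\in\mathcal F^2$ write $[a,b]=\det(a,b)$. We use Cramer's rule and the Plücker relation:

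$$u=\frac{[u,b]}{[a,b]}\,a+\frac{[u,a]}{[b,a]}\,b\qquad\text{if }[a,b]\neq0,\tag{4}$$

$$[a,c][b,d]=[a,b][c,d]+[a,d][b,c].\tag{5}$$

The cross-ratio

$$\chi(a,b,c,d)=\frac{[a,b][c,d]}{[b,c][a,d]}=\chi(c,d,a,b)$$

is invariant under $GL_2(\mathcal F)$ and under rescaling each vector.

## 3. Cluster variables are determinants

Fix any seed $\Sigma^\circ$ of $\mathcal A$, and a triangulation $T^\circ$ giving its exchange matrix. Write $\lambda^\circ,Y^\circ$ for its weights.

**Lemma 2.** *There are vectors $v^+\in\mathcal F^2$, one for each vertex $v$, such that*

$$[v^+,w^+]\doteq\lambda^\circ_{vw},\qquad \chi(a^+,b^+,c^+,d^+)=Y^\circ_{ac}$$

*for all lifted edges and quadrilaterals of $T^\circ$. For each deck transformation $g$ there is a matrix $A_g$, unique up to a factor in $\pm\mathbb P$, with $\det A_g\doteq1$ and $A_gv^+\doteq(gv)^+$ for all $v$.*

*Proof.* On one triangle, choose three vectors with the required determinants. Suppose that vectors have been chosen at the vertices $a,b,c$ of a quadrilateral. The cross-ratio condition determines the line through $d^+$. The condition $[a^+,d^+]\doteq\lambda^\circ_{ad}$ then determines $d^+$ up to $\doteq$, and (3) gives $[c^+,d^+]\doteq\lambda^\circ_{cd}$. The dual graph is a tree, so this constructs a solution. It also shows that a solution is determined up to $\doteq$ by its values on one triangle.

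The assignment $v\mapsto(gv)^+$ is another solution. On the first triangle $abc$, write

$$b^+=\alpha a^++\beta c^+,\qquad (gb)^+=\alpha'(ga)^++\beta'(gc)^+.$$

By (4), $\alpha\doteq\alpha'$ and $\beta\doteq\beta'$. Define $A_g$ by $\alpha a^+\mapsto\alpha'(ga)^+$ and $\beta c^+\mapsto\beta'(gc)^+$. Then $\det A_g\doteq1$, so $v\mapsto A_gv^+$ is a solution. It agrees with $v\mapsto(gv)^+$ up to $\doteq$ on $abc$, hence everywhere. Uniqueness holds because a matrix preserving three distinct lines is scalar. ∎

For $v$ over a puncture, let $A_v$ be $A_{g_v}$, scaled so that $A_vv^+=v^+$. Since $A_v-1$ kills $v^+$, there is a unique vector $v^-$ such that

$$A_vu=u+[v^+,u]\,v^-\qquad\text{for all }u\in\mathcal F^2.\tag{6}$$

It follows at once that

$$\det A_v=1+[v^+,v^-],\qquad A_vv^-=(\det A_v)\,v^-,\qquad [A_vu,u]=[v^+,u][v^-,u].\tag{7}$$

Uniqueness in Lemma 2 gives $A_{gv}=A_gA_vA_g^{-1}$. Conjugating (6) therefore shows that $A_gv^-\doteq(gv)^-$.

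A *signed triangulation* $(T,\epsilon)$ is a triangulation together with a sign at each marked point, equal to $+$ on the boundary. It places the vector $v^{\epsilon(v)}$ at each vertex $v$. We say that it *realizes* a seed if that seed has matrix $B(T)$ and, for the weights of that seed:

- the determinant along each lifted edge $e$ of $T$ is $\doteq\lambda_e$;
- the cross-ratio of the quadrilateral of each lifted arc $e$ equals $Y_e$.

**Proposition 3.** *Every seed of $\mathcal A$ is realized by a signed triangulation. Every cluster variable is $\doteq[v^{\epsilon},w^{\epsilon'}]$ for some vertices $v\ne w$ and signs $\epsilon,\epsilon'$.*

*Proof.* By Lemma 2, $(T^\circ,+)$ realizes $\Sigma^\circ$. Suppose that $(T,\epsilon)$ realizes $\Sigma$. We check two moves.

**Swap.** *If a puncture $p$ lies inside a self-folded triangle, then exchanging the labels $r,\ell$ and reversing $\epsilon(p)$ gives another realization of $\Sigma$.*

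Only the determinant along the radius and the cross-ratios of the radius and noose are affected. Let $v$ lie over $p$, and put $A=A_v$. Let $a$ and $a'$ be the old and new vectors at $v$. By (7) they have eigenvalues $\alpha,\alpha'$ with $\alpha\alpha'=\det A$. Hence $[a,Az]=\alpha'[a,z]$ for every $z$.

Three consecutive neighbours of $v$, in counterclockwise order, carry vectors $Au,u,A^{-1}u$ up to $\doteq$. By (7),

$$[a,u][a',u]=[Au,u]\doteq x_\ell x_r.$$

Since $[a,u]\doteq x_r$, we get $[a',u]\doteq x_\ell$, as required.

Let $s$ be the fourth vector in the quadrilateral of the noose. The old cross-ratios of the radius and noose are

$$\chi(a,Au,u,A^{-1}u)=\frac{\alpha'}{\alpha}=\frac{\hat y_r}{\hat y_\ell},\qquad \chi(u,a,Au,s)=-\frac{[Au,s]}{\alpha'\,[u,s]}=\hat y_\ell.$$

Replacing $a$ by $a'$ exchanges $\alpha$ and $\alpha'$. The cross-ratios become $\hat y_\ell/\hat y_r$ and $\hat y_r$, as required.

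**Flip.** *If $k$ is not a radius and $T'$ is the flip of $T$ at $k$, then $(T',\epsilon)$ realizes $\mu_k(\Sigma)$.*

Let $a,b,c,d$ be the vectors on a quadrilateral of $k$. Their cross-ratio is $\hat y_k$, so (5) gives

$$[a,c][b,d]=(1+\hat y_k)\,[b,c][a,d].\tag{8}$$

The new diagonal has cross-ratio $\chi(b,c,d,a)=\hat y_k^{-1}$, as required.

A cross-ratio is minus a product of two factors, one from each triangle:

$$\chi(a,b,c,d)=-\frac{[a,b]}{[b,c]}\cdot\frac{[c,d]}{[d,a]}.$$

For the side $ab$, the flip replaces the factor $[b,c]/[c,a]$ by $[b,d]/[d,a]$. By (8), this multiplies it by $1+\hat y_k$. For the side $bc$, it replaces $[c,a]/[a,b]$ by $[c,d]/[d,b]$, which multiplies it by $\hat y_k/(1+\hat y_k)$. Opposite sides behave alike. So if an arc $j\neq k$ occurs $\sigma_j$ times among $ab,cd$ and $\tau_j$ times among $bc,ad$, its cross-ratio is multiplied by

$$\hat y_k^{\tau_j}(1+\hat y_k)^{\sigma_j-\tau_j}.\tag{9}$$

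*Case 1: no two consecutive sides have the same image in $S$.* Then $T$ and $T'$ have the same self-folded triangles, and $k$ belongs to none of them.

If $j$ is not a radius, then $\sigma_j=[b_{jk}]_+$ and $\tau_j=[-b_{jk}]_+$, so (9) agrees with (2). For a radius $r$ we have $\sigma_r=\tau_r=0$ and $b_{rk}=b_{\ell k}$, so neither its cross-ratio nor $\hat y_r/\hat y_\ell$ changes. Finally,

$$\lambda_{bc}\lambda_{ad}=\prod_i x_i^{[-b_{ik}]_+}.$$

Comparing (8) with (1) gives $[b,d]\doteq x_k'=\lambda_k'$.

*Case 2: two consecutive sides lie over the same arc $r$.* The other two sides have distinct images, since otherwise the surface is a sphere with three punctures. Thus $r$ is a radius with noose $k$ in one of $T,T'$. In the other, neither arc belongs to a self-folded triangle.

The arcs other than $r$ behave as in Case 1, while $\sigma_r=\tau_r=1$ and $b_{rk}=0$. Therefore

$$\lambda_{bc}\lambda_{ad}=x_r\prod_i x_i^{[-b_{ik}]_+},\qquad \lambda_k\lambda_k'=x_r\,x_kx_k'.$$

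Again (8) and (1) give $[b,d]\doteq\lambda_k'$. By (9), the cross-ratio of $r$ is multiplied by $\hat y_k$. If $r$ is a radius in $T$, this turns $\hat y_r/\hat y_k$ into $\hat y_r=\hat y_r'$. If $r$ is a radius in $T'$, it turns $\hat y_r$ into $\hat y_r\hat y_k=\hat y_r'/\hat y_k'$. Both are the required values.

Every mutation is a flip, preceded if necessary by a swap. So every seed is realized. After a swap if necessary, a given label $i$ is not a noose, and then $x_i=\lambda_i$ is $\doteq$ the determinant along that arc. ∎

## 4. The determinants are positive

From now on, all edges and weights belong to $T^\circ$ and $\Sigma^\circ$, and we drop the superscript on weights. Inside a bracket, a vertex $v$ stands for $v^+$.

Let $\mathcal M$ be the group generated by $\mathbb P$ and the cluster of $\Sigma^\circ$. Let $\mathcal N$ be the set of nonempty finite sums of elements of $\mathcal M$. Every $Y_e$ lies in $\mathcal M$, and $[v,w]\in\pm\mathcal M$ whenever $vw$ is an edge. We show that

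$$[v^\epsilon,w^{\epsilon'}]\in\pm\mathcal N\qquad\text{whenever }v\ne w.$$

### 4.1. The vector $v^-$

Let $v$ lie over a puncture with $m$ incident arc ends. List its neighbours counterclockwise as $q_i$, $i\in\mathbb Z$, starting from any chosen $q_0$. Put

$$\delta=\frac{[q_0,q_1]}{[v,q_0][v,q_1]}\in\pm\mathcal M,\qquad Z_k=Y_{vq_1}\cdots Y_{vq_k}\in\mathcal M,\qquad Z_0=1.$$

**Lemma 4.** *We have $[v^+,v^-]=Z_m-1$, and for $i\ge0$,*

$$[v^-,q_i]=[v,q_i]\;\delta\,(Z_i+\dots+Z_{i+m-1}).\tag{10}$$

*Proof.* Put $u_i=q_i^+/[v,q_i]$, so that $[v^+,u_i]=1$. Then (5) gives

$$[u_i,u_k]=[u_i,u_j]+[u_j,u_k].$$

The cross-ratio of $vq_i$ is $Y_{vq_i}=[u_i,u_{i+1}]/[u_{i-1},u_i]$. Hence $[u_k,u_{k+1}]=\delta Z_k$.

Let $D=\det A_v$. Since $g_vq_{i+m}=q_i$ and $[v^+,A_vu]=D[v^+,u]$, we have $A_vu_{i+m}=Du_i$. Taking the determinant of the cases $i=0,1$ gives $D\delta Z_m=D^2\delta$. So $D=Z_m$, and the first claim follows from (7).

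By (6), $v^-=Du_i-u_{i+m}$. Therefore

$$[v^-,u_i]=[u_i,u_{i+m}]=\delta\,(Z_i+\dots+Z_{i+m-1}).\qquad∎$$

### 4.2. Vertices not joined by an edge

Take the shortest strip of triangles $\Delta_0,\dots,\Delta_N$ from $v$ to $w$. Let $e_j$ be the edge between $\Delta_{j-1}$ and $\Delta_j$. Call its left and right endpoints $L_j$ and $R_j$, as seen when travelling from $v$ to $w$.

For $I\subseteq\{1,\dots,N\}$, put

$$(c_j,\bar c_j)=\begin{cases}(R_j,L_j)&j\in I,\\ (L_j,R_j)&j\notin I.\end{cases}$$

Expand a vector $\xi$ by (4) in the basis at $e_1$, expand the result in the basis at $e_2$, and so on. For any vectors $\xi,\omega$ this gives

$$[\xi,\omega]=\sum_I\frac{[\xi,\bar c_1]\,[c_1,\bar c_2]\cdots[c_{N-1},\bar c_N]\,[c_N,\omega]}{[c_1,\bar c_1]\cdots[c_N,\bar c_N]}.\tag{11}$$

First take $\xi=v^+$ and $\omega=w^+$. Call the terms $t_I$, and put $c_0=v$ and $\bar c_{N+1}=w$. Both $c_j$ and $\bar c_{j+1}$ are vertices of $\Delta_j$. So $t_I=0$ if they coincide for some $j$, and $t_I\in\pm\mathcal M$ otherwise.

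Order $\{1,\dots,N\}$ by declaring $j\prec j+1$ if $L_j=L_{j+1}$, and $j+1\prec j$ if $R_j=R_{j+1}$. Then $t_I\ne0$ exactly when $I$ is an order ideal, that is, a downward closed set.

Suppose that $j\notin I$ and that both $I$ and $I\cup\{j\}$ are ideals. Then $a=c_{j-1}$ and $b=\bar c_{j+1}$ both differ from $L_j$ and $R_j$. Thus $(R_j,b,L_j,a)$ is the quadrilateral of $e_j$, and

$$\frac{t_{I\cup\{j\}}}{t_I}=-\frac{[a,L_j][R_j,b]}{[a,R_j][L_j,b]}=\frac{[R_j,b][L_j,a]}{[b,L_j][R_j,a]}=Y_{e_j}.$$

Every ideal is reached from $\varnothing$ through ideals, adding one element at a time. Hence $t_I=t_\varnothing Y^I$, where $Y^I=\prod_{j\in I}Y_{e_j}$.

Replacing $v^+$ by $v^-$ changes only the first bracket of each term of (11). Apply (10) with $(q_0,q_1)=(R_1,L_1)$. The term is multiplied by

$$h_v(I)=\begin{cases}\delta\,(Z_0+\dots+Z_{m-1})&1\notin I,\\ \delta\,(Z_1+\dots+Z_m)&1\in I.\end{cases}$$

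Likewise, replacing $w^+$ by $w^-$ multiplies the term by a factor $h_w(I)$. It is defined in the same way from the fan at $w$, with $(q_0,q_1)=(L_N,R_N)$, according to whether $N\in I$. Setting $h=1$ at an end with sign $+$, we obtain

$$[v^\epsilon,w^{\epsilon'}]=t_\varnothing\sum_{I\text{ ideal}}Y^I\,h_v(I)\,h_w(I).\tag{12}$$

The factors $\delta$ do not depend on $I$, so this lies in $\pm\mathcal N$.

### 4.3. Vertices joined by an edge

We know that $[v^+,w^+]\in\pm\mathcal M$, and (10) covers the case of one minus sign.

For two minus signs, apply Lemma 4 at $v$ with $q_0=w$, and at $w$ with $q_0=v$. Use primes for the data at $w$. If $(v,b,w,d)$ is the quadrilateral of $vw$, then

$$[v,w]^2\,\delta\delta'=\frac{[v,b][w,d]}{[b,w][v,d]}=Y_{vw}.$$

So (5), applied to $v^+,v^-,w^+,w^-$, gives

$$[v,w]\,[v^-,w^-]=(Z_m-1)(Z'_{m'}-1)+Y_{vw}\sum_{k=0}^{m-1}\sum_{k'=0}^{m'-1}Z_kZ'_{k'}.\tag{13}$$

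The only negative terms are $-Z_m=-Y_{vw}Z_{m-1}$ and $-Z'_{m'}=-Y_{vw}Z'_{m'-1}$. They cancel the summands indexed by $(m-1,0)$ and $(0,m'-1)$.

These two indices are distinct. Indeed, if $m=1$ then $vw$ is a radius, and its noose is based at the image of $w$, so $m'>1$. Hence $[v^-,w^-]\in\pm\mathcal N$.

### 4.4. Proof of Theorem 1

By Proposition 3 and Sections 4.2–4.3, every cluster variable lies in $\pm\mathcal N$. If one cluster lies in $\mathcal N$, then (1) gives $x_kx_k'\in\mathcal N$, which excludes $x_k'\in-\mathcal N$. By induction from $\Sigma^\circ$, every cluster variable lies in $\mathcal N$. Since $\Sigma^\circ$ was arbitrary, Theorem 1 follows. ∎

## 5. The matching formulas

We now identify (12) with the formulas of [MSW]. This section is not needed for positivity.

**Removing the unknown scalar.** Let $\theta:\mathcal N\to\mathbb P$ set the initial cluster variables equal to $1$ and replace $+$ by $\oplus$. It respects sums and products. By (1) and induction, $\theta(x)=1$ for every cluster variable $x$. Hence

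$$x\doteq f\in\mathcal N\quad\Longrightarrow\quad x=f/\theta(f).\tag{14}$$

Thus (10), (12) and (13) determine all the Laurent expansions exactly.

**Tagged arcs.** Index cluster variables by tagged arcs as in [FST, FT]. A signed triangulation encodes a tagged one: replace each noose by its radius notched at the enclosed puncture, then reverse the tags wherever $\epsilon=-$. A swap leaves this tagged triangulation unchanged, and a flip induces a tagged flip. So in Proposition 3, the vertices $v,w$ are the ends of a lift of the tagged arc, with sign $-$ at notched ends.

If $\gamma$ is a noose with radius $r$ and puncture $p$, [MSW] sets $x_\gamma=x_rx_{r^{(p)}}$. By (7), we still have $x_\gamma\doteq[v^+,w^+]$, and (14) still applies.

**Snake graphs.** Take principal coefficients at $\Sigma^\circ$. Let $\gamma\notin T^\circ$ be an ordinary arc, with a lift from $v$ to $w$. Form a graph $G_\gamma$ on disjoint layers

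$$\{v\},\ \{L_1,R_1\},\ \dots,\ \{L_N,R_N\},\ \{w\}.$$

Join two points in consecutive layers whenever they represent distinct vertices of the strip. Give that edge the corresponding weight $\lambda$.

The quadrilateral of $e_j$ appears as a 4-cycle, the $j$th *tile*. Consecutive tiles share the third side of the triangle between their diagonals. This is the snake graph of [MSW].

A perfect matching joins $v$ to one point of the next layer, joins the other point of that layer to the following layer, and so on. The perfect matchings are therefore

$$P_I=\{c_j\bar c_{j+1}:0\le j\le N\},\qquad I\text{ an ideal}.$$

The matching $P_\varnothing$ uses only boundary edges of $G_\gamma$, and avoids the two sides following $e_1$ counterclockwise. It is the minimal matching of [MSW]. Adding $j$ to $I$ changes $P_I$ by the boundary of tile $j$. So the specialized height monomial of [MSW] is $y(P_I)=\prod_{j\in I}\eta_{e_j}$.

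Let $x(P)$ be the product of the edge weights of $P$, and put

$$W(P)=\frac{x(P)\,y(P)}{\lambda_{e_1}\cdots\lambda_{e_N}}.$$

By (3),

$$W(P_I)=\mu\,Y^I,\qquad\text{where }\mu=W(P_\varnothing)\doteq t_\varnothing.\tag{15}$$

If $\gamma$ ends at a puncture $p$, let $\ell_p$ be the curve that follows $\gamma$, circles $p$ and returns along $\gamma$. Its graph $G_{\ell_p}$ has a copy of $G_\gamma$ at each end. A matching $P$ of $G_{\ell_p}$ is *$\gamma$-symmetric* if its restrictions to the first and last $N+1$ layers agree. We will see that it then restricts to a perfect matching $P|_\gamma$ of at least one copy. Symmetric matchings $P,P'$ for the two ends of $\gamma$ are *$\gamma$-compatible* if $P|_\gamma=P'|_\gamma$.

**Theorem 5** ([MSW, Theorems 4.9, 4.16, 4.20]). *Let $\gamma\notin T^\circ$. Assume, as in [MSW], that no notched end is at a puncture inside a self-folded triangle of $T^\circ$. Then*

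$$x_\gamma=\sum_P W(P),$$

$$x_{\gamma^{(p)}}=\sum_{P\text{ symmetric}}\frac{W(P)}{W(P|_\gamma)},\qquad x_{\gamma^{(pq)}}=\sum_{(P,P')\text{ compatible}}\frac{W(P)\,W(P')}{W(P|_\gamma)^3}.$$

Here $p=q$ is allowed. So are closed surfaces with two punctures, which [MSW] excludes from the last formula.

*Proof.* We first show that each sum is $\doteq$ the corresponding case of (12). For the first sum this is (15).

Let $w$ lie over $p$, and number its neighbours so that $(q_0,q_1)=(L_N,R_N)$. A lift of $\ell_p$ crosses $e_1,\dots,e_N$, then $wq_1,\dots,wq_m$, then translates $e_N',\dots,e_1'$ of the first edges. Its poset consists of two copies of the poset of $\gamma$ and the chain $wq_1\prec\dots\prec wq_m$. They are joined by the relations $wq_1\prec e_N$ and $e_N'\prec wq_m$.

An ideal is thus a triple $(I,k,I')$, where $k$ counts its elements in the chain, subject to

$$N\in I\Rightarrow k\ge1,\qquad k=m\Rightarrow N\in I'.$$

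The matching is symmetric exactly when $I=I'$. In that case $k$ runs over precisely the indices occurring in $h_w(I)$. The matching restricts to $P_I$ on the first copy of $G_\gamma$ if $k\ge1$, and on the second if $k<m$.

For the minimal matching of $G_{\ell_p}$, the weights along the fan telescope. Its value of $W$ is $\mu^2\tilde\delta$, where

$$\tilde\delta=\frac{\lambda_{q_0q_1}}{\lambda_{wq_0}\lambda_{wq_1}}\doteq\delta.$$

By (15), the symmetric matching $(I,k,I)$ has $W(P)=\mu^2\tilde\delta\,(Y^I)^2Z_k$. It therefore contributes $\mu\,Y^I\tilde\delta Z_k$ to the second sum. A compatible pair contributes $\mu\,Y^I\tilde\delta Z_k\,\tilde\delta'Z'_{k'}$ to the third, with primes referring to the other end of $\gamma$. In each case these are the terms of (12), up to one common factor in $\pm\mathbb P$.

By (14), it remains to show that $\theta$ of each sum is $1$. Each sum has a term with $y$-monomial $1$, so it suffices to rule out negative exponents of the $y_i$. These could come only from the factors $\eta_r=y_r/y_\ell$.

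A simple arc in minimal position crosses a radius only in the middle of three consecutive crossings $\ell,r,\ell$. Such triples are disjoint, and each is a chain in the poset. So every factor $\eta_r$ in $Y^I$ comes with its own factor $\eta_\ell=y_\ell$.

In the fan at a notched end $w$, every radius is immediately preceded by its noose, by the assumption on $p$. Moreover, $wq_1$ is not a radius. Otherwise $\Delta_N$ would be self-folded with $w$ over the base of its noose, and the last crossing $e_N$ would be a radius. So the same pairing works in each $Z_k$, and no negative exponent occurs. ∎
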